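\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\mfl}{\mathfrak{L}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tZ}{\widetilde{Z}}

\title[Natural line bundles on generic singularities]{A closed formula for the cohomology of natural line bundles on generic normal surface singularities}
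\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tX$ be a good resolution of a normal surface singularity with rational homology sphere link, and suppose that its analytic structure is generic for its graph. J.~Nagy proved that, for every effective cycle $Z$ and every Chern class $Z'$, a recursive algorithm computes $h^1(\calO_Z(Z'))$ from the graph.

We give a short proof of this theorem, in which a closed formula replaces the algorithm. We show that on a minimal cycle carrying the first cohomology every section is horizontal for a logarithmic connection, and we count the horizontal sections. The proof does not use Abel maps, relatively generic structures, or any earlier computation for generic singularities.
\end{abstract}

\maketitle

\section{Introduction}

Fix a resolution graph $\calt$ with vertex set $\calv$, and a good resolution $\tX$ with this graph. As in all the works on generic singularities cited below, the link is assumed to be a rational homology sphere. Each Chern class $Z'=\sum_v Z'_vE_v\in L'$ then determines a natural line bundle $\calO_{\tX}(Z')$, whose restriction to an effective cycle $Z$ is denoted by $\calO_Z(Z')$. The notation is recalled in Section~\ref{s:prel}.

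The number $h^1(\calO_Z(Z'))$ depends in general on the analytic structure. Nagy and N\'emethi defined generic analytic structures in \cite{NNA2}, and with the Abel maps of \cite{NNA1} they proved the following.

\begin{theorem}[{\cite[Theorem A(b)]{NNA2}}]\label{th:NN}
If $\tX$ is generic and $Z'_v<0$ for every $E_v$ in the support of $Z$, then
\[
h^1(\calO_Z(Z'))=\chi(-Z')-\min_{0\le l\le Z,\ l\in L}\chi(-Z'+l).
\]
\end{theorem}

Without the sign condition this formula can fail. The cases $Z'=0$ and $Z\gg0$ are also settled in \cite{NNA2}, and another family of cases amounts to the dimension formula for images of Abel maps in \cite{NNAD}. The general case is the main theorem of \cite{N}.

\begin{theorem}[Nagy \cite{N}]\label{th:Nagy}
If $\tX$ is generic, then for every effective cycle $Z$ and every $Z'\in L'$ the number $h^1(\calO_Z(Z'))$ can be computed combinatorially from $\calt$, $Z$ and $Z'$.
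\end{theorem}

The proof in \cite{N} builds on \cite{NNA1,NNA2,NNAD} and on the theory of relatively generic structures \cite{R}. To these it adds a study of divisors with rational coefficients and a nested induction in five steps. Its outcome is a recursive algorithm.

We prove Theorem~\ref{th:Nagy} directly, by showing that the formula of Theorem~\ref{th:NN} needs only one correction term. For $Z'\in L'$ and an integral cycle $l\ge0$ put
\[
J(Z',l)=\{v\in\calv\ :\ Z'_v\in\bZ,\ \ 0\le Z'_v<l_v\}.
\]
Let $\kappa(Z',l)$ be the number of those connected components $\Gamma$ of the subgraph spanned by $J(Z',l)$ for which $Z'_w\in\bZ_{\ge0}$ at every vertex $w$ of $\calt$ adjacent to $\Gamma$.

\begin{theorem}\label{th:main}
For every resolution $\tX$ with graph $\calt$, every effective cycle $Z\in L$ and every $Z'\in L'$,
\begin{equation}\label{eq:main}
h^1(\calO_Z(Z'))\ \ge\ \chi(-Z')-\min_{0\le l\le Z,\ l\in L}\big\{\chi(-Z'+l)-\kappa(Z',l)\big\}.
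\end{equation}
If $\tX$ is generic, then equality holds.
\end{theorem}

The minimum is taken over finitely many numbers read off the graph, so Theorem~\ref{th:Nagy} follows. So does Theorem~\ref{th:NN}, since under its hypothesis all the sets $J(Z',l)$ are empty.

The proof runs as follows. A natural line bundle carries a logarithmic connection $\nabla$, and $\kappa(Z',l)$ is the dimension of its space of horizontal sections over $l$. This gives the inequality. If $\tX$ is generic, a section $s$ survives when a bidisc of $\tX$ is reglued along a vector field $\xi$, and this forces the class of $\nabla_\xi s$ in $H^1$ to vanish. On a minimal cycle carrying $H^1$, that can happen for all $\xi$ only if $s$ is horizontal.

Several of these ideas have earlier sources. Differentiating a section which survives all deformations is the approach of Arbarello and Cornalba to Petri's conjecture for curves \cite{AC}, and our regluing is an analogue of a Schiffer variation. Genericity is exploited by changing gluing maps in \cite{NNA2,R} as well. Minimal (cohomological) cycles and the removal of fixed components are used in \cite{NNA1,N}. The connection is standard \cite[\S2]{EV}. It was recently applied to resolutions of rational singularities in \cite{BPSS}, where the vertices with a nonnegative integral coefficient also play a special role.

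\section{Preliminaries}\label{s:prel}

\subsection{The resolution}
Let $\tX$ be a good resolution of a complex normal surface singularity, regarded as a small neighbourhood of its exceptional curve $E=\bigcup_{v\in\calv}E_v$. The assumption on the link means that the dual graph $\calt$ is a tree and that every $E_v$ is rational. For $I\subset\calv$ we write $E_I=\bigcup_{v\in I}E_v$. An effective cycle $l=\sum_v l_vE_v$ is also regarded as a complex space, with structure sheaf $\calO_l=\calO_{\tX}/\calO_{\tX}(-l)$.

\subsection{Topological invariants}
Let $L=\bigoplus_v\bZ E_v$, with its negative definite intersection form, and let $L'\subset L\otimes\bQ$ be the dual lattice. Define $Z_K\in L'$ by $(Z_K,E_v)=(E_v,E_v)+2$ for all $v$, and put $\chi(l')=-(l',l'-Z_K)/2$ for $l'\in L'$. By negative definiteness, only finitely many $l\in L$ satisfy $\chi(l)\le0$.

\subsection{Analytic invariants}
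Fix an integer $N>0$ with $NL'\subset L$. For $Z'\in L'$ the \emph{natural line bundle} $\calO_{\tX}(Z')$ is the line bundle $\calL$, unique up to isomorphism, with $\calL^{\otimes N}\cong\calO_{\tX}(NZ')$; see \cite[\S3]{NNA2}. Its degree on $E_v$ is $(Z',E_v)$. For an integral cycle $l\ge0$, the Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
h^0(\calO_l(Z'))-h^1(\calO_l(Z'))=\chi(l)+(Z',l)=\chi(-Z'+l)-\chi(-Z').
\end{equation}

For integral cycles $0\le l\le W$ we have the exact sequence
\begin{equation}\label{eq:seq}
0\to\calO_{W-l}(Z'-l)\to\calO_W(Z')\to\calO_l(Z')\to0 .
\end{equation}
Coherent sheaves on a curve have no $H^2$, so $h^1(\calO_W(Z'))\ge h^1(\calO_l(Z'))$. If $E_v\le W$, the case $l=W-E_v$ gives the exact sequence
\begin{equation}\label{eq:iota}
H^1(\calO_{E_v}(Z'-W+E_v))\xrightarrow{\ \iota_v\ }H^1(\calO_W(Z'))\longrightarrow H^1(\calO_{W-E_v}(Z'))\longrightarrow0 .
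\end{equation}

\subsection{The logarithmic connection}\label{ss:conn}
Put $\calL=\calO_{\tX}(Z')$ and fix an isomorphism $\calL^{\otimes N}\cong\calO_{\tX}(NZ')$. The power $s^N$ of a nonzero local section $s$ of $\calL$ is then a meromorphic function, and we set
\[
\nabla s=\frac1N\,\frac{d(s^N)}{s^N}\otimes s .
\]
Since $\nabla(hs)=dh\otimes s+h\nabla s$, this defines a meromorphic connection on $\calL$.

Given $p\in E$, take a bidisc with coordinates $(x,y)$ centred at $p$, in which $E$ is $\{x=0\}$ or $\{xy=0\}$. Let $\alpha$ and $\beta$ be the coefficients of $\{x=0\}$ and $\{y=0\}$ in $Z'$, where $\beta=0$ if $p$ is a smooth point of $E$. Units on a bidisc have $N$-th roots, so $\calL$ has a frame $e$ there with $e^N=x^{-N\alpha}y^{-N\beta}$. We call $(x,y,e)$ an \emph{adapted chart}. In it
\begin{equation}\label{eq:local}
\nabla(x^iy^je)=\Big((i-\alpha)\frac{dx}{x}+(j-\beta)\frac{dy}{y}\Big)\otimes x^iy^je .
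\end{equation}
Thus $\nabla$ maps every subsheaf $\calL(-l)$, $l\ge0$, into $\Omega^1_{\tX}(\log E)\otimes\calL(-l)$, and it induces maps
\[
\nabla:\calO_l(Z')\longrightarrow\Omega^1_{\tX}(\log E)\otimes\calO_l(Z').
\]
A section in the kernel is called \emph{horizontal}. The connection of $\calO_{\tX}(Z'-l)=\calL(-l)$ is the restriction of that of $\calL$, so $\nabla$ commutes with the maps in \eqref{eq:seq}. For a vector field $\xi$ tangent to $E$, we write $\nabla_\xi s$ for the contraction of $\nabla s$ with $\xi$.

\section{Generic analytic structures on surface singularities}

We recall the definition of genericity from \cite[\S3]{NNA2}, which is the one used in \cite{N}.

A \emph{deformation} of an effective cycle is a proper holomorphic map $\calY\to Q$ to a pointed manifold, which is a product locally on $\calY$, together with an identification of the fibre over the base point with the cycle. It is \emph{complete} if, for each $q\in Q$, every deformation of the fibre $\calY_q$ is induced near its base point by a holomorphic map to $Q$ sending that point to $q$. Complete deformations exist by Laufer \cite{La}.

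Fix a cycle $\tZ$ whose coefficients are sufficiently large in terms of $\calt$. In particular, $\tZ\ge l$ for the finitely many $l\in L$ with $\chi(l)\le0$. Each fibre $\calY_q$ of a deformation of $\tZ$ is the cycle $\tZ$ on some resolution $\tX_q$ with graph $\calt$. It determines the subcycles $l\le\tZ$ of $\tX_q$ together with their natural line bundles \cite[\S3]{NNA2}.

\begin{definition}
The resolution $\tX$ is \emph{generic} if $\tZ\subset\tX$ is the fibre over a point $q_0$ of a complete deformation with the following property. For every $0<l\le\tZ$ and every $Z'\in L'$, the numbers $h^i(\calO_l(Z'))$, computed on $\tX_q$, are constant for $q$ in a neighbourhood of $q_0$.
\end{definition}

By completeness, a generic $\tX$ has the following property, and this is all that we use about it.

\begin{itemize}
\item[(G)] Let $\tX_t$ be resolutions with graph $\calt$, with $\tX_0=\tX$, whose cycles $\tZ$ form a deformation over a disc. Then for $0<l\le\tZ$ and $Z'\in L'$ the number $h^0(\calO_l(Z'))$, computed on $\tX_t$, is constant for $t$ near $0$.
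\end{itemize}

We combine it with a standard case of Grauert's base change theorem.

\begin{theorem}[Grauert; see {\cite[Ch.~III, \S4]{BS}}]\label{th:Grauert}
Let $\calY\to\Delta$ be a proper flat map from a complex space to a disc, and let $\mfl$ be a line bundle on $\calY$. If $h^0(\calY_t,\mfl|_{\calY_t})$ is independent of $t$, then, after shrinking $\Delta$, every section of $\mfl|_{\calY_0}$ extends to a section of $\mfl$.
\end{theorem}

\section{Cohomology of natural line bundles}

The proof of Theorem~\ref{th:main} rests on three lemmas. The first holds for every analytic structure.

\begin{lemma}\label{lem:count}
The horizontal global sections of $\calO_l(Z')$ form a vector space of dimension $\kappa(Z',l)$.
\end{lemma}

\begin{proof}
Write $J=J(Z',l)$, and let $\calF$ be the sheaf of horizontal sections. Take an adapted chart at $p\in E$ in which $l$ has equation $x^ny^m$, with $m=0$ if $p$ is a smooth point of $E$. A germ of $\calO_l(Z')$ at $p$ is uniquely a series $\sum c_{ij}x^iy^je$ over the pairs $i,j\ge0$ with $i<n$ or $j<m$. By \eqref{eq:local} it is horizontal if and only if $(i-\alpha)c_{ij}=(j-\beta)c_{ij}=0$ for all these pairs. Hence
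\[
\calF_p=\begin{cases}
\bC\cdot x^\alpha y^\beta e&\text{if $\alpha,\beta\in\bZ_{\ge0}$, and $\alpha<n$ or $\beta<m$,}\\
0&\text{otherwise.}
\end{cases}
\]
So $\calF$ is supported on $E_J$. Let $P$ be the finite set of points where $E_J$ meets a curve $E_w$ with $Z'_w\notin\bZ_{\ge0}$. The stalks of $\calF$ vanish on $P$. On $E_J\setminus P$ the sheaf $\calF$ is a local system of rank one, since the generator $x^\alpha y^\beta e$ has nonzero germ at all nearby points of $E_J$.

Let $\Gamma$ be a connected component of the subgraph spanned by $J$. If $E_\Gamma\cap P=\emptyset$, then $H^0(E_\Gamma,\calF)\cong\bC$, because a tree of spheres is simply connected. Otherwise every section of $\calF$ on $E_\Gamma$ vanishes near a point of $P$. As $P$ consists of smooth points of $E_J$, the set $E_\Gamma\setminus P$ is connected, so the section vanishes identically. The components of the first kind are exactly those counted by $\kappa(Z',l)$.
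\end{proof}

For the next lemma, let $p\in E_v$ be a smooth point of $E$. Take an adapted chart $(x,y,e)$ at $p$, on a bidisc $B$ containing $\{|x|\le1,\ |y|\le1\}$. The open sets
\[
U_0=\tX\setminus\{|x|\le1,\ |y|\le\tfrac12\},\qquad U_1=\{|x|<1,\ |y|<1\}
\]
cover $E$, and they meet in $U_{01}=\{|x|<1,\ \frac12<|y|<1\}$. A section $\sigma$ of $\calO_W(Z')$ over $U_{01}$ is therefore a \v{C}ech cocycle, and it has a class $[\sigma]\in H^1(\calO_W(Z'))$.

\begin{lemma}\label{lem:reglue}
Let $\tX$ be generic, $E_v\le W\le\tZ$, and $s\in H^0(\calO_W(Z'))$. Let $\xi=f\,x\partial_x+g\,\partial_y$, where $f$ and $g$ are holomorphic on $B\setminus\{y=0\}$. Then $[\nabla_\xi s]=0$.
\end{lemma}

\begin{proof}
We first deform $\tX$. Choose a $C^\infty$ function $\rho(y)$ which is $0$ near $y=0$ and $1$ for $|y|\ge\frac12$, and put
\[
x_t=x\exp(t\rho f),\qquad y_t=y+t\rho g .
\]
For $t$ in a small disc $\Delta$, the map $(x_t,y_t)$ is $C^1$-close to the identity on the closed unit bidisc. Hence $(x_t,y_t,t)$ is a diffeomorphism from $U_1\times\Delta$ onto an open subset of $\bC^3$. It is holomorphic on $U_{01}\times\Delta$, where $\rho=1$. This chart and the product structure on $U_0\times\Delta$ therefore make $(U_0\cup U_1)\times\Delta$ into a complex manifold $\calX$ over $\Delta$. Denote its fibres by $\tX_t$. The fibre $\tX_0$ has the original complex structure.

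Each $\calE_w=E_w\times\Delta$ is a smooth divisor in $\calX$, proper over $\Delta$. Only $\calE_v$ meets the new chart, and its equation there is $x_t=0$. So $\sum_w l_w\calE_w\to\Delta$ is a deformation of $l$ for every cycle $l>0$; in particular it is flat. Genera and intersection numbers are topological, so near $E$ each $\tX_t$ is a resolution with graph $\calt$.

Next we deform $\calL=\calO_{\tX}(Z')$. Glue its pullback to $U_0\times\Delta$ to the trivial line bundle on the new chart, with frame $e_t$, by the rule
\[
e_t=\exp(-\alpha tf)\,e\quad\text{on }U_{01}\times\Delta,\qquad\text{where }\alpha=Z'_v .
\]
Call the resulting line bundle $\mfl$. On the overlap $e_t^N=x_t^{-N\alpha}$, so $\mfl^{\otimes N}\cong\calO_{\calX}(\sum_wNZ'_w\calE_w)$. Hence $\mfl$ restricts to the natural line bundle $\calO_{\tX_t}(Z')$ on each fibre. By (G) and Theorem~\ref{th:Grauert}, after shrinking $\Delta$, the section $s$ extends to a section $S$ of $\mfl$ over the complex space $\sum_wW_w\calE_w$.

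Finally we differentiate $S$ at $t=0$. Over $U_0$ the family is a product, so $\sigma_0=\partial_tS|_{t=0}$ is a section of $\calO_W(Z')$ on $U_0$. In the new chart write $S=H(x_t,y_t,t)\,e_t$, where $H$ is a polynomial of degree less than $W_v$ in its first variable, with coefficients holomorphic in the other two. Then $s=he$ on $U_1$, with $h=H(x,y,0)$, and $\sigma_1=(\partial_tH)(x,y,0)\,e$ is a section of $\calO_W(Z')$ on $U_1$. On the overlap we have, modulo $x^{W_v}$,
\[
S=H\big(x\exp(tf),\,y+tg,\,t\big)\exp(-\alpha tf)\,e .
\]
The chain rule and \eqref{eq:local} give
\[
\sigma_0-\sigma_1=\big(f\,x\partial_xh+g\,\partial_yh-\alpha fh\big)\,e=\nabla_\xi s .
\]
Thus $\nabla_\xi s$ is a coboundary.
\end{proof}

The third lemma is the key statement.

\begin{lemma}\label{lem:key}
Let $\tX$ be generic, $Z'\in L'$, and $W$ an effective cycle. Suppose that the map $\iota_v$ in \eqref{eq:iota} is nonzero for every $E_v\le W$. Then every section $s\in H^0(\calO_W(Z'))$ is horizontal.
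\end{lemma}

\begin{proof}
We may assume that $s\ne0$.

\emph{Step 1: reduction to the case $W\le\tZ$.}
Choose a maximal cycle $0\le A\le W$ such that $s$ is a section of the subsheaf $\calO_{W-A}(Z'-A)$. For $E_v\le W-A$, the map $\iota_v$ of the pair $(W,Z')$ factors through the map $\iota_v$ of the pair $(W-A,Z'-A)$. So the second pair satisfies the hypothesis too, and since $\nabla$ commutes with the inclusion, we may replace the first pair by the second.

By the maximality of $A$, the restriction of $s$ to each $E_v\le W$ is now nonzero, so $(Z',E_v)\ge0$. The source of $\iota_v$ is nonzero and $E_v\cong\mathbb{P}^1$, so $(Z'-W+E_v,E_v)\le-2$. Together these give $(W-Z_K,E_v)\ge0$ for all $E_v\le W$. Hence $\chi(W)\le0$, and therefore $W\le\tZ$.

\emph{Step 2: the case $W\le\tZ$.}
Suppose that $\nabla s\ne0$. It is a section of a locally free $\calO_W$-module, and $W$ has no embedded points. So its germ is nonzero at some smooth point $p$ of $E$, say $p\in E_v$. Put $n=W_v\ge1$. In an adapted chart at $p$, one of the two vector fields $\theta=x\partial_x$ and $\theta=\partial_y$ satisfies
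\[
\nabla_\theta s=x^ku(x,y)\,e,\qquad 0\le k<n,\qquad u(0,y)\not\equiv0 ,
\]
with $u$ holomorphic. After moving $p$ slightly along $E_v$, shrinking the chart and rescaling it, we may assume that $u$ has no zero on a bidisc $B$ as in Lemma~\ref{lem:reglue}. Apply that lemma to $\xi=x^{n-1-k}y^{-j}u^{-1}\theta$. It gives
\begin{equation}\label{eq:vanish}
[\,y^{-j}x^{n-1}e\,]=0\quad\text{in }H^1(\calO_W(Z'))\qquad\text{for all }j\ge1 .
\end{equation}

On the other hand, $x^{n-1}e$ is a frame on $B\cap E_v$ of the line bundle $\calM=\calO_{E_v}(Z'-W+E_v)$, viewed as a subsheaf of $\calO_W(Z')$. For $r\gg0$ we have $H^1(\calM(rp))=0$, so the connecting map $H^0(\calM(rp)/\calM)\to H^1(\calM)$ is surjective. In other words, the classes of the cocycles $y^{-j}x^{n-1}e$, $j\ge1$, span $H^1(\calM)$. Now \eqref{eq:vanish} says that $\iota_v=0$, which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
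For every integral cycle $0\le l\le Z$, the sequence \eqref{eq:seq}, the formula \eqref{eq:RR} and Lemma~\ref{lem:count} give
\begin{align*}
h^1(\calO_Z(Z'))\ \ge\ h^1(\calO_l(Z'))&=\chi(-Z')-\chi(-Z'+l)+h^0(\calO_l(Z'))\\
&\ge\chi(-Z')-\chi(-Z'+l)+\kappa(Z',l).
\end{align*}
This proves \eqref{eq:main}.

Now let $\tX$ be generic. Choose a minimal cycle $0\le W\le Z$, possibly zero, with $h^1(\calO_W(Z'))=h^1(\calO_Z(Z'))$. By minimality and \eqref{eq:iota}, we have $\iota_v\ne0$ for every $E_v\le W$. Lemmas~\ref{lem:key} and~\ref{lem:count} then give $h^0(\calO_W(Z'))=\kappa(Z',W)$. So for $l=W$ both inequalities above are equalities.
\end{proof}

\begin{remark}
Lemma~\ref{lem:key} has a precursor in \cite{R}, recalled in \cite[\S4]{N}: on a generic resolution, if $\calO_Z(Z')$ has a section without fixed components, then the curves $E_v$ with $Z'_v\ne0$ can be deleted from $Z$ without changing $h^1$. In our terms this reflects the residue $-Z'_v$ of $\nabla$ along $E_v$. Using the whole connection, we treat the vertices with $Z'_v=0$ at the same time. These are the vertices responsible for most of the argument in \cite{N}.
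\end{remark}

\begin{remark}
The condition on adjacent vertices in the definition of $\kappa$ is needed, even for vertices outside the support of $Z$. Let a $(-1)$-curve $E_0$ meet curves $E_1,E_2,E_3$ of self-intersections $-2,-3,-7$, and let two $(-3)$-curves $E_4,E_5$ meet $E_3$. Put $Z=2E_0+E_1+E_2+E_3$. Then $\chi(Z)=0$ and $\kappa(0,Z)=1$, while $\chi(l)\ge\kappa(0,l)$ for $0\le l<Z$. The class $Z'=E_4-E_5$ has degree zero on every component of $Z$, and $J(Z',l)=J(0,l)$ for $0\le l\le Z$. However, $\kappa(Z',Z)=0$ because $Z'_5<0$. On a generic resolution Theorem~\ref{th:main} therefore gives $h^1(\calO_Z)=1$ and $h^1(\calO_Z(E_4-E_5))=0$.
\end{remark}

\end{document}
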